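\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[Complements on non-exceptional log del Pezzo surfaces]{Which complements exist on non-exceptional\\ log del Pezzo surfaces?}
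\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide in which characteristics Shokurov's theorem on regular complements holds. In odd characteristic, every non-exceptional surface of Fano type has an $n$-complement with $n\in\{1,2,3,4,6\}$. In characteristic $2$ this is false, and exactly two further indices, $8$ and $12$, are needed. A surface of coregularity zero has a $2$-complement in odd characteristic, whereas in characteristic $2$ the optimal index is $4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unless stated otherwise, the ground field is algebraically closed of characteristic $p>0$. A normal projective surface $X$ is \emph{of Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. The basic examples are the \emph{log del Pezzo surfaces}, for which one can take $\Delta=0$. The linear system $|-K_X|$ may be empty, or all its members may be very singular. Shokurov's substitute for a good anticanonical curve is an \emph{$n$-complement}: an effective $\bbQ$-divisor $B$ such that $(X,B)$ is lc, $nB$ is integral, and $n(K_X+B)\sim0$. If $n$ is not specified, we speak of a \emph{complement}.

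The surface $X$ is \emph{non-exceptional} if it has a complement which is not klt. It has \emph{coregularity zero} if it has a complement $B$ with a \emph{corner}, by which we mean that two components of coefficient $1$ of the crepant boundary meet on some log resolution of $(X,B)$. Neither condition restricts the denominators of $B$, which leads to the following question.

\begin{Question}\label{Question}
For which $n$ does a non-exceptional surface of Fano type have an $n$-complement?
\end{Question}

In characteristic $0$, the answer is one of the basic results of the theory:
\begin{itemize}
\item Shokurov \cite{Sho} proved that there is always a \emph{regular} complement, that is, one with $n\in\{1,2,3,4,6\}$. See also Prokhorov's lectures \cite{Pro}.
\item In coregularity zero one can take $n\in\{1,2\}$. Figueroa, Filipazzi, Moraga and Peng \cite{FFMP} proved this in every dimension, and they obtained regular complements in coregularity one. Their work refines Birkar's theorem on the boundedness of complements \cite{Bir}.
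\end{itemize}
These proofs lift a complement from a non-klt centre by Kawamata--Viehweg vanishing, or pull one back by the canonical bundle formula. In positive characteristic, the situation is as follows:
\begin{itemize}
\item Kawamata--Viehweg vanishing fails on log del Pezzo surfaces for $p=2,3,5$, by Cascini--Tanaka \cite{CT}, Bernasconi \cite{Ber}, and Arvidsson--Bernasconi--Lacini \cite{ABL}, respectively. The last paper proves it for $p>5$.
\item Loginov and Trepalin \cite{LT} recently computed the coregularity of Du Val del Pezzo surfaces in characteristic $0$, and they pose the computation in characteristic $p$ as an open problem.
\end{itemize}
We are not aware of an earlier answer to Question \ref{Question} in positive characteristic. The following theorem answers it for every $p$.

\begin{Theorem}\label{Main}
Let $X$ be a surface of Fano type.
\begin{enumerate}
\item If $X$ is non-exceptional, then it has a non-klt $n$-complement with
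\[
n\in\{1,2,3,4,6\}\quad\text{if }p\neq2,\qquad\qquad n\in\{1,2,3,4,6,8,12\}\quad\text{if }p=2.
\]
\item If $X$ has coregularity zero, then it has an $n$-complement with a corner, where $n\in\{1,2\}$ if $p\ne2$ and $n\in\{1,2,4\}$ if $p=2$.
\item Let $p=2$. There are non-exceptional log del Pezzo surfaces of Picard rank $1$ on which the least index of a complement is $8$, respectively $12$. There is also one of coregularity zero on which it is $4$.
\end{enumerate}
\end{Theorem}

Thus both classical statements survive the failure of vanishing in characteristics $3$ and $5$, and both are false in characteristic $2$. The counterexamples come from $\bbP^1$-fibrations with an inseparable bisection.

\begin{Remark}
Shokurov's theorem also allows a prescribed boundary on $X$. We do not treat that version here.
\end{Remark}

The article is organized as follows. Section \ref{SecFano} collects standard facts. In Section \ref{SecReduction}, we pass to a smooth surface $Z$ with a maximal reduced boundary $S$, and the proof then splits according to the positive part $P$ of $-(K_Z+S)$. This outline, including the device of raising a coefficient up to a threshold, is that of \cite{Sho,Pro,Bir}. Section \ref{SecFibrations} treats $\bbP^1$-fibrations. In Section \ref{SecProof}, we prove parts (1) and (2). If $P$ is big, we replace Kawamata--Viehweg vanishing by a descending induction when $S$ is reducible, and by Frobenius when $S$ is irreducible. If $P\equiv0$, we bound the index using fibrations supported on the boundary. Section \ref{SecExamples} contains the examples of part (3).

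\begin{Notation}
Boundaries have rational coefficients. The \emph{standard} coefficients are $1$ and the numbers $1-\frac1m$ with $m\geq1$. We write $[a_1,\dots,a_r]$ for a chain of smooth rational curves with self-intersections $-a_1,\dots,-a_r$. If a fibration over $\bbP^1$ is given, then $F_t$ is its fiber over $t$ and $F$ is a general fiber.
\end{Notation}

\section{Surfaces of Fano type in positive characteristic}\label{SecFano}

We use the following facts, which hold in every characteristic. For the minimal model program and the base point free theorem behind (F1)--(F3), see \cite{Tan14,Tan15,Tan18}.

\begin{enumerate}[label=(F\arabic*),leftmargin=11mm]
\item A surface $X$ of Fano type is rational, klt and $\bbQ$-factorial, and $-K_X$ is big. Its cone of curves is spanned by finitely many curves, and nef $\bbQ$-divisors are semiample. Every contraction of $X$ onto a curve is a $\bbP^1$-fibration over $\bbP^1$.

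\item Every negative definite set of curves on such an $X$ can be contracted, and the image is of Fano type. The minimal resolution of $X$ is of Fano type. So is a dlt modification of $(X,B)$ for a complement $B$, as one sees by pulling back $(1-\varepsilon)B+\varepsilon\Delta$.

\item On such an $X$, the Zariski decomposition is continuous and piecewise linear on the pseudo-effective cone. The pieces are the finitely many rational polyhedral cones
\[
\{P+N \mid P\text{ nef and trivial on }I,\ N\geq0\text{ supported on }I\},
\]
where $I$ runs over the negative definite sets of curves.

\item \emph{Adjunction} \cite[Section 3.3, Chapter 4]{Kol}. Let $Y$ be a klt surface, let $S$ be a reduced curve with $(Y,S)$ lc, and let $y\in S$. If $(Y,S)$ is plt at $y$, then $S$ is smooth at $y$, and the minimal resolution of $y$ is a chain of some determinant $m$ (the chain is empty if $m=1$). The strict transform of $S$ meets one end of the chain transversally, and this end has crepant coefficient $1-\frac1m$. For $\Gamma=\sum\gamma_i\Gamma_i$, the different of $(Y,S+\Gamma)$ on $S$ has coefficient
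\[
\frac{m-1+\sum k_i\gamma_i}{m}
\]
at $y$, where the $k_i\geq0$ are integers and $k_i>0$ exactly if $y\in\Gamma_i$. If $(Y,S)$ is not plt at $y$, then either $Y$ is smooth and $S$ is nodal at $y$, or some curve of the minimal resolution of $y$ has crepant coefficient $1$.

The different on the normalization of a component $T$ of coefficient $1$ is unchanged by crepant birational maps which do not contract $T$. A pair is lc, respectively plt, near $T$ if and only if this different has coefficients $\leq1$, respectively $<1$ \cite[Section 5]{Tan18}.

\item \emph{Connectedness} \cite[Section 5]{Tan18}. If $Y$ is a normal projective surface, $\Gamma\geq0$, and $-(K_Y+\Gamma)$ is nef and big, then the non-klt locus of $(Y,\Gamma)$ is connected.
\end{enumerate}

The push-forward of an $n$-complement under a birational morphism is an $n$-complement, and the two pairs are crepant. The condition $n(K+B)\sim0$ and the existence of a corner are crepant birational invariants.

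\begin{Observation}\label{ObsNegative}
Let $X$ be of Fano type.
\begin{enumerate}
\item Every nef effective divisor $G\neq0$ satisfies $K_X\cdot G<0$.
\item Let $G$ be a connected component of the support of a boundary $B$. If $G$ contains a curve of coefficient $1$ and $K_X+B$ is numerically trivial on $G$, then $G$ is not negative definite.
\end{enumerate}
\end{Observation}

Indeed, (1) holds because $-K_X$ is big. In (2), contracting $G$ would produce a non-klt point on a surface of Fano type.

\begin{Lemma}\label{LemDifferent}
Let $Y$ be of Fano type and let $(Y,S+cE)$ be lc, where $S$ is reduced, $E$ is prime and $\frac12<c<1$. Let $T$ be a component of $S$.
\begin{enumerate}
\item The pair is plt at every point of $T\cap E$.
\item If $(K_Y+S+cE)\cdot T=0$ and the different on $T$ has a coefficient equal to $1$, then $T\cap E=\emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}
At a point of $T\cap E$, the pair $(Y,S)$ is plt, so the different has coefficient $(m-1+kc)/m\leq1$ with $k\geq1$. Hence $k=1$, and the coefficient lies in the open interval $(\frac12,1)$. This gives (1). All other coefficients of the different are standard, so every non-zero coefficient is at least $\frac12$. In (2), the coefficients add up to $2$. If one of them is $1$ and another lies in $(\frac12,1)$, the rest add up to a number in $(0,\frac12)$, which is impossible.
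\end{proof}

\begin{Lemma}\label{LemLine}
Let $D$ be a divisor on $\bbP^1$ with standard coefficients and $\deg D\leq2$. Then there is $D^+\geq D$ of degree $2$, with coefficients at most $1$, such that $nD^+$ is integral for some $n\in\{1,2,3,4,6\}$. If $D$ has a coefficient equal to $1$, one can take $n\leq2$.
\end{Lemma}

\begin{proof}
The non-zero coefficients of $D$ are bounded termwise by one of $(1,1)$, $(\frac12,\frac12,1)$, $(\frac12,\frac12,\frac12,\frac12)$, $(\frac23,\frac23,\frac23)$, $(\frac12,\frac34,\frac34)$, $(\frac12,\frac23,\frac56)$.
\end{proof}

\section{From complements on surfaces to complements on curves}\label{SecReduction}

\subsection{A maximal reduced boundary}\label{SubsecSetup}

Let $X$ be a non-exceptional surface of Fano type. Choose a non-klt complement on $X$, and choose it with a corner if $X$ has coregularity zero. Let $Z$ be the minimal resolution of a dlt modification, let $B_Z\geq0$ be the crepant boundary, and put $S_0=\fl{B_Z}\neq0$. By (F2), $Z$ is of Fano type. If $X$ has coregularity zero, then two components of $S_0$ meet.

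\begin{Definition}
A $\bbQ$-divisor $\Gamma\geq0$ on $Z$ is \emph{admissible} if $-(K_Z+\Gamma)$ is pseudo-effective and $(Z,\Gamma+N_\Gamma)$ is lc, where $N_\Gamma$ is the negative part of $-(K_Z+\Gamma)$.
\end{Definition}

The divisor $S_0$ is admissible, since $N_{S_0}\leq B_Z-S_0$. Consider the admissible reduced divisors obtained from $S_0$ by adding curves of negative self-intersection. There are finitely many, and we fix a maximal one, $S$. We also fix a canonical divisor $K_Z$ and write the Zariski decomposition as an equality of $\bbQ$-divisors:
\begin{equation}\label{EqZariski}
-(K_Z+S)=P+N .
\end{equation}
Let $f\colon Z\to Y$ be the contraction of $\Supp N$ and let $S_Y=f_*S$, so that $K_Z+S+N=f^*(K_Y+S_Y)$. To prove Theorem \ref{Main} (1) and (2), it suffices to find a complement $B\geq S$ on $Z$ of the required index.

\begin{Lemma}\label{LemStructure}
\leavevmode
\begin{enumerate}
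\item All coefficients of $N$ are less than $1$, and $N$ has no component in common with $S$.
\item $N$ avoids the nodes of $S$. Through each point of $S\cap\Supp N$ there passes exactly one component of $N$. It is transversal to $S$ and has coefficient $1-\frac1m$ for some $m\geq2$.
\item Either $S$ is a $1$-complement, or $S$ is a disjoint union of chains of smooth rational curves.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The pair $(Z,S+N)$ is lc. If $E$ had coefficient $1$ in $N$, then $S+E$ would be admissible, with negative part $N-E$.

(2) By (1) and (F4), the pair $(Y,S_Y)$ is plt at the image of each connected component of $N$ which meets $S$. The assertion holds on the minimal resolution of such a point. It is preserved by further blow-ups, because blowing up the intersection of $S$ with a curve of coefficient $1-\frac1m$ creates a curve with the same coefficient.

(3) As $Z$ is rational, $h^0(K_Z+S)=h^1(\cO_S)$. If this is non-zero, then $K_Z+S\sim0$, since $-(K_Z+S)$ is pseudo-effective. Otherwise, the nodal curve $S$ is a disjoint union of trees of smooth rational curves. If a component $T$ meets $v$ others, then
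\begin{equation}\label{EqValence}
-2+v+N\cdot T=-P\cdot T\leq0,
\end{equation}
so $v\leq2$.
\end{proof}

If $S$ is a $1$-complement, we are done. \emph{From now on, we assume that $S$ is a disjoint union of chains.}

\subsection{A vanishing lemma}

The next lemma is a version of Ramanujam's vanishing theorem \cite{Ram}. More general statements are due to Enokizono \cite{Eno}. We include the short proof.

\begin{Lemma}\label{LemVanishing}
Let $A$ be a nef and big $\bbQ$-divisor on a smooth projective rational surface $Z$. If $|\ce{A}|\neq\emptyset$, then $H^1(Z,\cO_Z(-\ce{A}))=0$.
\end{Lemma}

\begin{proof}
Let $D\in|\ce A|$ and $\Theta=\ce A-A$. Since $H^1(\cO_Z)=0$, it suffices to show $h^0(\cO_D)=1$.

Suppose that $D=D_1+D_2$ with $D_1\geq0$, $D_2>0$, and $D_1\cdot C\leq0$ for all components $C$ of $D_2$. Let $\Theta_2$ be the part of $\Theta$ supported on $D_2$. Then $G_2=D_2-\Theta_2$ is effective with the same support as $D_2$, and $G_2\cdot C=(A+\Theta-\Theta_2-D_1)\cdot C\geq0$ for all these $C$. Hence
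\begin{equation}\label{EqNef}
G_2\text{ is nef}\quad\text{and}\quad G_2\cdot D\geq G_2\cdot A>0.
\end{equation}

If $D=D_1+D_2$ with $D_1,D_2>0$ of disjoint support, then this applies to both summands. It gives nef divisors $G_1,G_2$ with $G_1\cdot G_2=0$, which are numerically proportional by the Hodge index theorem. Then $G_2\cdot D_1=G_2\cdot D_2=0$, contradicting \eqref{EqNef}. So $D_{\rm red}$ is connected.

Now choose $D_1$ maximal with $D_{\rm red}\leq D_1\leq D$ and $h^0(\cO_{D_1})=1$, and suppose that $D_2=D-D_1\neq0$. The sequence $0\to\cO_C(-D_1)\to\cO_{D_1+C}\to\cO_{D_1}\to0$ and maximality give $D_1\cdot C\leq0$ for all components $C$ of $D_2$. Thus $G_2$ is nef and $G_2\cdot D_1\leq0$. As $D_1$ and $D$ have the same support, $G_2\cdot D=0$, again contradicting \eqref{EqNef}.
\end{proof}

\subsection{Lifting from $S$}

In this subsection we assume that $P$ is big. By (F5), the non-klt locus of $(Z,S+N)$ is then equal to $S$, and $S$ is connected. For $n\geq1$, put
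\[
\cL_n=\cO_Z(-\ce{nP})=\cO_Z\big(n(K_Z+S)+\fl{nN}\big),\qquad \cM_n=\cO_Z\big(-n(K_Z+S)-\fl{(n+1)N}\big).
\]
Since $P$ is big, Lemma \ref{LemVanishing} gives
\begin{equation}\label{EqAsymptotic}
H^1(Z,\cL_n)=0\qquad\text{for all }n\gg0.
\end{equation}

\begin{Lemma}\label{LemLifting}
Assume that the restriction map $H^1(Z,\cL_{n+1})\to H^1(S,\cL_{n+1}|_S)$ is zero.
\begin{enumerate}
\item The map $H^0(Z,\cM_n)\to H^0(S,\cM_n|_S)$ is surjective.
\item Let $s\in H^0(S,\cM_n|_S)$ have finitely many zeros, none of them at a node, and assume that
\[
B_S=\tfrac1n\big(\fl{(n+1)N}|_S+\operatorname{div}s\big)
\]
has coefficients at most $1$. Then $Z$ has an $n$-complement $B\geq S$ with $(B-S)|_S=B_S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\cM_n(-S)=\omega_Z\otimes\cL_{n+1}^{-1}$. The connecting map $H^0(S,\cM_n|_S)\to H^1(Z,\cM_n(-S))$ is Serre dual to the given restriction map, which proves (1).

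For (2), let $D$ be the divisor of a lift of $s$, and put $B=S+\frac1n(\fl{(n+1)N}+D)$. Then $n(K_Z+B)\sim0$, and by (F4) the pair $(Z,B)$ is lc on an open neighbourhood $U$ of $S$. For $0<\varepsilon\ll1$, consider $B_\varepsilon=(1-\varepsilon)B+\varepsilon(S+N)$. The pair $(Z,B_\varepsilon)$ is klt on $U\setminus S$. It is not klt along $S$, nor at any point where $(Z,B)$ is not lc. Since $-(K_Z+B_\varepsilon)\equiv\varepsilon P$, there is no such point by (F5).
\end{proof}

\section{Complements on $\bbP^1$-fibrations}\label{SecFibrations}

In this section, $V$ is a smooth projective surface with a $\bbP^1$-fibration $V\to\bbP^1$.

\begin{Proposition}\label{PropFibration}
Let $(V,B)$ be an lc pair with $K_V+B\equiv-\lambda F$ for some $\lambda\geq0$. Assume that the horizontal part of $B$ is reduced, and that the different on each of its components has standard coefficients. Then there is $n\in\{1,2,3,4,6\}$, with $n\leq2$ if $(V,B)$ has a corner, such that one of the following holds:
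\begin{enumerate}
\item $V$ has an $n$-complement $B^+\geq B$.
\item $p=2$, the horizontal part of $B$ is an inseparable bisection, and $V$ has a $2n$-complement $B^+\geq B$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Contracting a vertical $(-1)$-curve is crepant, and we will only add multiples of fibers to $B$. So we may assume that $V$ is a Hirzebruch surface and that $B=H+\sum b_tF_t$, with $H$ reduced, horizontal, at worst nodal, and $H\cdot F=2$. There are three kinds of fibers. By (F4), their lc thresholds $\ell_t$ with respect to $(V,H)$ and their coefficients satisfy the following:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|l|}\hline
F_t\cap H&\ell_t&\text{coefficient}\\\hline\hline
\text{two distinct points}&1&b_t\text{ is standard}\\\hline
\text{a tangency at a smooth point of }H&1/2&2b_t\text{ is standard}\\\hline
\text{a node of }H&0&b_t=0\\\hline
\end{array}
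\]
If $H$ is smooth and $b_t<\ell_t$ for all $t$, then the pair is plt and has no corner.

By adjunction, $K_V+H\sim-dF$ with $d=1-p_a(H)\leq2$, and $\sum b_t=d-\lambda\leq d$. To obtain an $n$-complement, we need numbers $b_t^+\in\frac1n\bbZ$ with $b_t\leq b_t^+\leq\ell_t$ and $\sum b_t^+=d$.

If $d=0$, take $n=1$. If $d=2$, then $H$ consists of two disjoint sections, and we apply Lemma \ref{LemLine} to the $b_t$. If $d=1$, then $H$ is either a smooth rational bisection or a union of two sections meeting once.

Suppose that $d=1$ and that $H\to\bbP^1$ is inseparable. Then $p=2$ and every fiber is tangent to $H$. Lemma \ref{LemLine}, applied to the $2b_t$, gives (2).

Finally, suppose that $d=1$ and that $H\to\bbP^1$ is generically \'etale. By the Hurwitz formula, there are at most two tangent fibers. Since $\sum b_t\leq1$, the non-zero $b_t$ fall under one of the following cases:
\begin{itemize}
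\item There are at most two, each at most $\frac12$. Take $b^+=(\frac12,\frac12)$, adding general fibers if necessary.
\item There is exactly one, and it exceeds $\frac12$. Raise it to $1$.
\item They are $(\frac23,\frac14)$, $(\frac23,\frac13)$, $(\frac34,\frac14)$, or $(\frac12,\frac14,\frac14)$, where the first fiber is transversal and the others are tangent. Take $b^+=(\frac23,\frac13)$ in the first two cases and $b^+=b$ in the last two.
\end{itemize}
Only the third item needs $n>2$. There $n\in\{3,4\}$, and there is no corner.
\end{proof}

The next lemma will be used when the horizontal part of the boundary is not reduced.

\begin{Lemma}\label{LemTorsion}
Let $\Gamma\equiv0$ be a $\bbQ$-divisor on $V$ with integral horizontal part. Then $\Gamma-\sum\gamma_tF_t$ is principal for suitable $\gamma_t\in\bbQ$ with $\sum\gamma_t=0$. If $H$ is a horizontal curve and all curves meeting $H$ have integral coefficients in $\Gamma$, then $(H\cdot F)\,\Gamma$ is integral and principal.
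\end{Lemma}

\begin{proof}
On the generic fiber, $\Gamma$ is an integral divisor of degree $0$, hence principal. After subtracting a principal divisor, $\Gamma$ is vertical and numerically trivial, and the first claim follows from Zariski's lemma. If a component of multiplicity $\mu$ of $F_t$ meets $H$, then $\mu\gamma_t\in\bbZ$. Since $H\cdot F$ is an integral combination of these $\mu$, we get $(H\cdot F)\gamma_t\in\bbZ$ for every $t$.
\end{proof}

\section{Proof of Theorem \ref{Main} (1) and (2)}\label{SecProof}

We return to the notation of Subsection \ref{SubsecSetup}. Recall that $S$ has a node if $X$ has coregularity zero.

\subsection{The case where $P$ is big and $S$ is reducible}

Here $S$ is a single chain, so the different on each of its components has a coefficient equal to $1$. We first use the maximality of $S$ to bound $N$.

\begin{Lemma}\label{LemGap}
All coefficients of $N$ are at most $\frac23$.
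\end{Lemma}

\begin{proof}
Suppose that $E$ has coefficient $c_0\in(\frac23,1)$ in $N$. Let $c_1>c_0$ be the largest $u$ for which $-(K_Z+S+uE)$ is pseudo-effective, and let $P_u+N_u$ be the Zariski decomposition of this divisor for $u\in[c_0,c_1]$. Then $P_{c_0}=P$, and $S+c_0E$ is admissible. By (F3), there is a largest $c\in[c_0,c_1]$ such that $S+cE$ is admissible, and $c$ is rational. By the maximality of $S$, we have $\frac23<c<1$.

\smallskip
\emph{Case $c<c_1$.} Then $P_c$ is big. By (F3), there is a negative definite set $I$ of curves, with contraction $g\colon Z\to W$, such that
\[
K_Z+S+uE+N_u=g^*(K_W+S_W+uE_W)\qquad\text{for }c\leq u\leq c+\varepsilon .
\]
Here subscripts denote push-forwards. So $(W,S_W+uE_W)$ is lc for $u=c$ but not for slightly larger $u$. Hence some closed point $w\in E_W$ is an lc centre of $(W,S_W+cE_W)$. By Lemma \ref{LemDifferent} (1), $w\notin S_W$. By (F5), the non-klt locus is therefore $\{w\}$, so $g$ contracts $S$ to $w$.

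Let $T$ be a component of $S$, and let $W'$ be obtained from $Z$ by contracting $I\setminus\{T\}$. Then $T$ is the only exceptional curve of $W'\to W$, so it meets $E_{W'}$. Also $(K_{W'}+T+cE_{W'})\cdot T=0$. This contradicts Lemma \ref{LemDifferent} (2).

\smallskip
\emph{Case $c=c_1$ and $P_c\not\equiv0$.} Then $P_c$ defines a $\bbP^1$-fibration, and $N_c$ is vertical. The curve $E$ is horizontal, as otherwise $P_c-\varepsilon E$ would be pseudo-effective. Thus
\begin{equation}\label{EqFiberDegree}
S\cdot F+c\,E\cdot F=2,\qquad E\cdot F>0.
\end{equation}
So $c$ is of the form $\frac1j$ or $\frac2j$ for an integer $j$, which contradicts $\frac23<c<1$.

\smallskip
\emph{Case $c=c_1$ and $P_c\equiv0$.} Then $N_c$ contains neither $E$, by the definition of $c_1$, nor a component of $S$, since the pair is lc. Contracting $N_c$ gives $W$ with $K_W+S_W\equiv-cE_W$. Run a $(K_W+S_W)$-minimal model program. Its steps are crepant for $K_W+S_W+cE_W$, and each extremal ray is positive on $E$. By Lemma \ref{LemDifferent} (2), the images of $S$ and $E$ are disjoint at every stage, so no component of $S$ is contracted. Hence the resulting Mori fiber space does not have Picard rank $1$. So it is a fibration satisfying \eqref{EqFiberDegree}, which is again a contradiction.
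\end{proof}

\begin{Proposition}\label{PropChain}
If $P$ is big and $S$ is reducible, then $Z$ has a $2$-complement $B\geq S$.
\end{Proposition}

\begin{proof}
By \eqref{EqValence}, Lemma \ref{LemStructure} and Lemma \ref{LemGap}, the components $T$ of $S$ are of the following kinds:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|}\hline
T&N|_T&P\cdot T&\deg\cM_n|_T\\\hline\hline
\text{interior}&0&0&0\\\hline
\text{end of type A}&(1-\frac1m)x,\quad m\in\{1,2,3\}&1/m&\fl{n/m}\\\hline
\text{end of type D}&\frac12x+\frac12x'&0&0\ (n\text{ even}),\quad -1\ (n\text{ odd})\\\hline
\end{array}
\]
If both ends were of type D, then $S\cup\Supp N$ would be orthogonal to $P$, hence negative definite. This contradicts Observation \ref{ObsNegative}, so one end is of type A. Therefore $\deg\cM_n|_S\geq0$ for $n\geq3$, and Riemann--Roch gives $H^0(S,\cM_n|_S)\neq0$.

Let $n\geq3$ and assume that $H^1(Z,\cL_{n+1})=0$. By Lemma \ref{LemLifting} (1), $\cM_n$ has a non-zero section. Since $\cM_n\subseteq\cO_Z(\ce{nP})$, Lemma \ref{LemVanishing} yields $H^1(Z,\cL_n)=0$. Starting from \eqref{EqAsymptotic} and descending, we arrive at $H^1(Z,\cL_3)=0$.

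The bundle $\cM_2|_S$ has non-negative degree on every component. It thus has a section whose zeros are simple and lie neither at the nodes nor on $N$. Now apply Lemma \ref{LemLifting} (2) with $n=2$.
\end{proof}

\subsection{The case where $P$ is big and $S$ is irreducible}

Here $S\cong\bbP^1$ has no node, so $X$ does not have coregularity zero. Write $\Delta=N|_S=\sum(1-\frac1{m_i})x_i$ with $m_i\geq2$. As in the previous proof, $P\cdot S>0$, that is, $\deg\Delta<2$.

Suppose that there are at most two points $x_i$, or that $(m_i)=(2,2,m)$. Then $\Delta\leq\Delta^+$ for a divisor $\Delta^+$ with coefficients $(1,1)$ or $(\frac12,\frac12,1)$. For large and divisible $n$, the divisor $n(\Delta^+-\Delta)$ is cut out by a section of $\cM_n|_S$. By \eqref{EqAsymptotic} and Lemma \ref{LemLifting}, there is a complement $B\geq S$ with different $\Delta^+$ on $S$. It has a corner, which is a contradiction. Hence $(m_1,m_2,m_3)$ is $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$.

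We now lift sections by means of Frobenius, in the manner of Schwede \cite{Sch}. We do not need $(S,\Delta)$ to be $F$-split, only that Frobenius is injective in the degrees which actually occur.

\begin{Proposition}\label{PropPlatonic}
$Z$ has an $n$-complement $B\geq S$, with $n$ as in Table \ref{TablePlatonic}.
\end{Proposition}

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\centering
$\begin{array}{|c|c|c|c|l|}\hline
(m_1,m_2,m_3)&p&n&q_0&\delta(q)\text{ for }q=p^e(n+1)\leq q_0,\ e\geq0\\\hline\hline
(2,3,3)&\text{any}&3&6&\delta(4)=2\\\hline
(2,3,4)&\text{any}&4&12&\delta(5)=\delta(10)=2\\\hline
(2,3,5)&p\neq2&6&30&\delta(7)=\delta(21)=2\\\hline
(2,3,5)&p=2&12&30&\delta(13)=\delta(26)=2\\\hline
\end{array}$
\medskip
\caption{Lifting from an irreducible boundary}\label{TablePlatonic}
\end{table}

\begin{proof}
By Lemma \ref{LemStructure} (2), we have $\cL_q|_S=\cO_S(\fl{q(K_S+\Delta)})$. This bundle has degree $-\delta(q)$, where
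\[
\delta(q)=\sum_{i=1}^3\ce{q/m_i}-q\ \geq\ \frac q{q_0},\qquad \frac1{q_0}=\sum_{i=1}^3\frac1{m_i}-1.
\]
So $\delta(q)\geq2$ for $q>q_0$. Together with Table \ref{TablePlatonic}, this shows that $\delta(p^e(n+1))\geq2$ for all $e\geq0$.

We claim that the $p$-th power map $H^1(S,\cL_q|_S)\to H^1(S,\cL_{pq}|_S)$ is injective whenever $\delta(pq)\geq2$. Put $D=q(K_S+\Delta)$. Differentiation of rational functions gives an exact sequence of sheaves of abelian groups
\[
0\longrightarrow\cO_S(\fl D)\xrightarrow{\ h\mapsto h^p\ }\cO_S(\fl{pD})\xrightarrow{\ d\ }\omega_S(\fl{pD}+x_1+x_2+x_3).
\]
Indeed, away from the $x_i$ the coefficients of $pD$ are multiples of $p$, so $d$ creates no additional pole there. The last sheaf has degree $1-\delta(pq)<0$. Hence the cokernel of the first map has no global sections, which proves the claim.

The $p$-th power maps $\cL_q\to\cL_{pq}$ on $Z$ commute with restriction to $S$. By \eqref{EqAsymptotic}, a high iterate of them kills $H^1(Z,\cL_{n+1})$. By the claim, the same iterate is injective on $H^1(S,\cL_{n+1}|_S)$. So the hypothesis of Lemma \ref{LemLifting} holds. Finally, $\deg\cM_n|_S=\delta(n+1)-2=0$, and we apply Lemma \ref{LemLifting} (2) to a nowhere vanishing section.
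\end{proof}

\subsection{The case where $P$ is not big}

If $P\not\equiv0$, then $P$ defines a $\bbP^1$-fibration on which $N$ is vertical. By Lemma \ref{LemStructure} (2), Proposition \ref{PropFibration} applies to $(Z,S+N)$, and it gives a complement of the index required in Theorem \ref{Main}. So the following proposition finishes the proof of parts (1) and (2).

\begin{Proposition}\label{PropIndex}
Assume that $P\equiv0$. Then $n(K_Z+S+N)\sim0$ for some $n$ as in Theorem \ref{Main} (1). If $S$ has a node, then $n$ can be chosen as in Theorem \ref{Main} (2).
\end{Proposition}

\begin{proof}
We may pass to any crepant model. Whenever Proposition \ref{PropFibration} applies to such a model, we are done, because then $B^+=B$.

\smallskip
\emph{Step 1: $S$ has a node.} Let $S_1+\dots+S_r$, with $r\geq2$, be one of the chains of $S$. By \eqref{EqValence}, both ends carry exactly two $A_1$-points of $Y$, and $Y$ is otherwise smooth along this chain. On the minimal resolution of $Y$, the chain and the four $(-2)$-curves form a connected component $G$ of the support of the boundary. We contract $(-1)$-curves in the interior of the chain as long as there are any. The surface remains smooth and of Fano type.

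If $S_i^2=-2$ for all $i$, then $G$ supports a nef divisor orthogonal to the canonical class. If $S_i^2\leq-2$ for all $i$, with strict inequality for some $i$, then $G$ is negative definite. Both are excluded by Observation \ref{ObsNegative}. So either an interior curve has $S_i^2\geq0$, or an end, say $S_1$, has $S_1^2\geq-1$.

Blowing up a node of the chain creates a curve of coefficient $1$. We may therefore assume that $S_i^2=0$, respectively $S_1^2=-1$. In the first case, $S_i$ is a fiber of a $\bbP^1$-fibration. In the second case, $R+2S_1+R'$ is such a fiber, where $R,R'$ are the two $(-2)$-curves meeting $S_1$. In both cases, the horizontal part of the boundary consists of the neighbouring curves of the chain, and Proposition \ref{PropFibration} applies.

\smallskip
\emph{Step 2: Reduction to Picard rank $1$.} From now on $S$ is smooth. Let $T$ be a component of $S_Y$. It is disjoint from the other components, so $K_Y\cdot T=-T^2$. Observation \ref{ObsNegative} gives $T^2>0$. Run a $K_Y$-minimal model program, which does not contract $T$. If it ends with a fibration, then Proposition \ref{PropFibration} applies to the induced fibration on $Z$.

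So we may assume that $Y$ has Picard rank $1$. The different on $T$ has coefficients less than $1$. Hence $S_Y=T$, the pair $(Y,T)$ is plt, and the determinants $m_i$ of the singular points on $T$ are
\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad\text{or}\quad(2,3,6).
\]
Let $n\in\{2,3,4,6\}$ be their least common multiple. Let $(V,B)$ be the minimal resolution of $Y$ with its crepant boundary, and put $\Gamma=n(K_V+B)$.

The preimage $G$ of $T$ consists of the strict transform $\widetilde T$ and one branch for each $m_i$. Since $m_i\in\{2,3,4,6\}$, this branch is either $[m_i]$ or a chain of $m_i-1$ curves $[2,\dots,2]$. Put $q_i=1$, respectively $q_i=m_i-1$. Then
\begin{equation}\label{EqSelfInt}
0<T^2=\widetilde T^2+\sum q_i/m_i\leq\widetilde T^2+2,
\end{equation}
so $\widetilde T^2\geq-1$. The coefficients of $B$ on the $i$-th branch lie in $\frac1{m_i}\bbZ$, and $G$ is a connected component of $\Supp B$. So every curve which meets $G$ has integral coefficient in $\Gamma$. By Lemma \ref{LemTorsion}:
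\begin{equation}\label{EqMultisection}
\text{if $G$ contains a fiber of a $\bbP^1$-fibration and a horizontal curve $H$, then }(H\cdot F)\,\Gamma\sim0.
\end{equation}

\emph{Step 3: Finding a fiber in $G$.} If $\widetilde T^2\geq0$, blow up general points of $\widetilde T$ until $\widetilde T^2=0$. The new curves have coefficient $0$. Now $\widetilde T$ is a fiber and each adjacent curve of $G$ is a section, so $\Gamma\sim0$.

Let $\widetilde T^2=-1$, and suppose that two branches begin with $(-2)$-curves $R,R'$. Then $R+2\widetilde T+R'$ is a fiber. If one of these two branches continues, its next curve is a section, and $\Gamma\sim0$. Otherwise, the type is $(2,2,2,2)$ and a third branch is a bisection, so $4(K_V+B)\sim0$.

If at most one branch begins with a $(-2)$-curve, then either all $q_i$ are $1$, or the branches are $[3],[3],[2,2]$. The first possibility gives $T^2=0$, contradicting \eqref{EqSelfInt}.

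\smallskip
\emph{Step 4: The branches $[3],[3],[2,2]$.} Here $n=3$. The graph $G$ consists of a fiber $F_0=[3,1,2,2]$, with multiplicities $1,3,2,1$, and of a $(-3)$-curve $H$ with $H\cdot F=3$. From \eqref{EqMultisection} we only get $3\Gamma\sim0$, and we have to show that $\Gamma\sim0$.

The curve $H$ is the only horizontal exceptional curve of $V\to Y$, and it meets no other exceptional curve. Since $\rho(Y)=1$, every fiber has exactly one non-exceptional component. In a reducible fiber, this component is the unique $(-1)$-curve, so its multiplicity is at least $2$. It is also the only component meeting $H$. Hence it has multiplicity $3$ and meets $H$ once.

A fiber with a unique $(-1)$-curve arises from $[2,1,2]$ by repeatedly blowing up a point of the latest exceptional curve. To end with multiplicity $3$, the first of these blow-ups must be at a node, which gives $[3,1,2,2]$. Each of the remaining $j\geq0$ blow-ups must be at a point lying on no other component. Such a fiber can be blown down to a smooth fiber in $3+j$ steps, each of which contracts a curve meeting the image of $H$ transversally in one point.

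Doing this for all fibers, we obtain a Hirzebruch surface with a smooth rational trisection $\overline H$. Writing $\overline H\equiv-\frac32K+aF$, adjunction gives $a=-2$ and $\overline H{}^2=6$. Since $H^2=-3$, we have $\sum(3+j)=9$, where the sum runs over the reducible fibers. The fiber $F_0$ contributes $3$, so there are two possibilities:
\begin{itemize}
\item There are two further reducible fibers, both equal to $[3,1,2,2]$. Then the singularities of $Y$ outside $T$ are $[3]$ and $[2,2]$, with coefficients $\frac13$ and $0$. So $\Gamma$ is integral.
\item There is exactly one further reducible fiber. In the notation of Lemma \ref{LemTorsion}, all $\gamma_t$ but one are then integers. Since $\sum\gamma_t=0$, all of them are.
\end{itemize}
In both cases $\Gamma\sim0$.
\end{proof}

\section{Proof of Theorem \ref{Main} (3): examples in characteristic $2$}\label{SecExamples}

Let $p=2$. Building log del Pezzo surfaces from an inseparable bisection goes back to Keel and McKernan \cite{KM}; see also \cite{CT}. Surfaces of Picard rank $1$ with such fibrations are studied systematically by Palka and Pe{\l}ka \cite{PP}. What we add is the computation of their complements.

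Consider $\bbP^1\times\bbP^1$ with coordinates $(x,t)$, fibered by $t$, and the curve $H=\{t=x^2\}$. Then $H^2=4$ and $K+H\sim-F$, and every fiber is tangent to $H$. Fix three points $t_1,t_2,t_3$ and a triple
\[
(m_1,m_2,m_3)\in\{(2,2,4),\ (2,3,4),\ (2,3,5)\}.
\]
Over each $t_i$, with $m=m_i$, we perform the following blow-ups:
\begin{enumerate}
\item Blow up the point of (the strict transform of) $H$ over $t_i$ three times. This creates $E_1,E_2,E_3$.
\item Blow up $m-1$ times the point where $E_3$ meets the rest of the fiber. This creates $G_2,\dots,G_m$.
\end{enumerate}
Call the resulting surface $V$, and let $\Phi$ be the strict transform of $F_{t_i}$. The curves $E_2,G_2,\dots,G_m,E_3,H$ form a chain, and $\Phi$ and $E_1$ are attached to $E_2$. Table \ref{TableFiber} lists their self-intersections, and their coefficients in the crepant pull-back of $H+bF_{t_i}$. On $V$ we have $H^2=4-9=-5$.

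\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\centering
$\begin{array}{|l||c|c|c|c|c|}\hline
\text{curve}&\Phi,\ E_1&E_2&G_j\ (j<m)&G_m&E_3\\\hline\hline
\text{self-intersection}&-2&-3&-2&-1&-m\\\hline
\text{coefficient}&b&2b&2jb-(j-1)&2mb-(m-1)&2b\\\hline
\end{array}$
\medskip
\caption{The reducible fibers of $V$}\label{TableFiber}
\end{table}

Now take $H$ together with all components of the three reducible fibers except the curves $G_m$. They form four disjoint graphs. One is a star with centre $H$ and branches $[m_1],[m_2],[m_3]$. Each of the other three has centre $E_2$ and branches of determinants $2,2,m_i-1$, the last being empty if $m_i=2$. These are graphs of klt, hence rational, singularities. By Artin's criterion \cite{Art}, there is a contraction $\varphi\colon V\to X=X_{m_1,m_2,m_3}$ onto a projective klt surface.

We have $\rho(V)=2+\sum(m_i+2)$, and $\varphi$ contracts $1+\sum(m_i+2)$ curves, so $\rho(X)=1$. Write $\varphi^*K_X=K_V+\Delta_V$, where $\Delta_V\geq0$, and let $c$ be the coefficient of $H$ in $\Delta_V$. The coefficient of the $i$-th curve $E_3$ is $(m_i-2+c)/m_i$. Intersecting with $H$ gives
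\[
1-c=\frac{\sigma-1}{5-\sigma},\qquad\text{where }\sigma=\sum\frac1{m_i}.
\]
Since $\varphi^*K_X\cdot F=-2+2c<0$, the surface $X$ is a log del Pezzo surface of Picard rank $1$. The following proposition therefore proves Theorem \ref{Main} (3).

\begin{Proposition}
The surface $X_{m_1,m_2,m_3}$ is non-exceptional, and the least index of a complement on it is the number $n_0$ in Table \ref{TableExamples}. The surface $X_{2,2,4}$ has coregularity zero.
\end{Proposition}

\begin{table}[h]
\renewcommand{\arraystretch}{1.35}
\centering
$\begin{array}{|c|c|c|l|c|c|}\hline
(m_i)&1-c&(\beta_i)&\sum\ce{n\beta_i}\text{ for }n=1,\dots,n_0&n_0&(b_i)\\\hline\hline
(2,2,4)&\frac1{15}&(\frac14,\frac14,\frac38)&3,3,4,4&4&(\frac14,\frac14,\frac12)\\\hline
(2,3,4)&\frac1{47}&(\frac14,\frac13,\frac38)&3,3,4,5,6,7,8,8&8&(\frac14,\frac38,\frac38)\\\hline
(2,3,5)&\frac1{119}&(\frac14,\frac13,\frac25)&3,3,4,5,6,7,8,9,10,11,12,12&12&(\frac14,\frac13,\frac5{12})\\\hline
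\end{array}$
\medskip
\caption{The three examples, with $\beta_i=\frac{m_i-1}{2m_i}$}\label{TableExamples}
\end{table}

\begin{proof}
The numbers $b_i$ of Table \ref{TableExamples} satisfy $\beta_i\leq b_i\leq\frac12$, $n_0b_i\in\bbZ$ and $\sum b_i=1$. So $H+\sum b_iF_{t_i}$ is a non-klt $n_0$-complement on $\bbP^1\times\bbP^1$. By Table \ref{TableFiber}, its crepant pull-back to $V$ is effective, and this pushes forward to a non-klt $n_0$-complement on $X$. In the first row $b_3=\frac12$, so the different on $H$ has a coefficient equal to $1$ and there is a corner.

Conversely, let $B$ be an $n$-complement on $X$ with $n\leq12$, and let $B_V\geq\Delta_V$ be its crepant pull-back. The coefficient of $H$ in $B_V$ lies in $\frac1n\bbZ\cap[c,1]$. Since $1-c<\frac1n$, it equals $1$. As $(K_V+H)\cdot F=0$, the effective divisor $B_V-H$ is vertical.

So $B_V$ is the crepant pull-back of an $n$-complement $H+\sum b_tF_t$ on $\bbP^1\times\bbP^1$, where $nb_t\in\bbZ_{\geq0}$ and $\sum b_t=1$. The coefficient of $G_{m_i}$ in $B_V$ is non-negative, which by Table \ref{TableFiber} means that $b_{t_i}\geq\beta_i$. Hence $\sum\ce{n\beta_i}\leq n$, and Table \ref{TableExamples} shows that $n\geq n_0$.
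\end{proof}

\end{document}
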